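\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newenvironment{Proof}[1]{\par\noindent\textbf{Proof. }\def\provedobject{#1}}%
{\par\noindent\textbf{This establishes the \provedobject.}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathfrak{N}_c}

\title{{\Large \textbf{Cyclic interval colorings of edges of a bipartite multigraph}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Multigraphs in this paper are finite and have no loops. When loops are
allowed we speak of a pseudograph, and a loop adds $2$ to the degree. We
write $d(x)$ for the degree of a vertex $x$, and $\Delta(G)$, $\delta(G)$
for the largest and the smallest degree in $G$. A bipartite multigraph is
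$(a,b)$-biregular if all degrees are equal to $a$ in one part and to $b$
in the other.

An \emph{arc} of $\Z_q$ is a set of the form $\{c,c+1,\ldots,c+k-1\}$,
$0\leq k\leq q$. A \emph{cyclic interval $q$-coloring} of $G$, or a cyclic
$q$-coloring for short, is a proper coloring of its edges with elements of
$\Z_q$ in which the colors at every vertex form an arc. As in \cite{ACP},
some colors may stay unused; this cannot happen when $q=\Delta(G)$. Let
$\Nc$ be the class of multigraphs that have a cyclic $q$-coloring for some
$q$.

Such colorings were introduced by de Werra and Solot \cite{dWS}. They
describe periodic timetables in which every participant works without a
break. Recognizing bipartite graphs in $\Nc$ is $NP$-complete \cite{KN},
and it has been open which conditions on the degrees guarantee a coloring.
Asratian, Casselgren and Petrosyan \cite{ACP} colored all bipartite
multigraphs with $\Delta\leq4$, and those with $\Delta\leq6$ that have no
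vertex of degree $3$. Casselgren and Toft \cite{CT} conjectured that all
biregular graphs belong to $\Nc$, and in \cite{ACP} this was confirmed for
$(a,a+2)$-biregular graphs with even $a$. Related measures of
uncolorability are studied in \cite{ACPdef,CP}.

We settle the bipartite problem for the maximum degrees $5$ and $6$, and
the conjecture for all $(a,a+2)$-biregular multigraphs. In both cases the
least possible number $\Delta(G)$ of colors suffices. We also show that
without bipartiteness a coloring can fail to exist already for $\Delta=5$.
The full conjecture is not proved here.

Our method resembles the proof of Proposition 1 of Asratian and Kamalian \cite{AK}.
There the colors of an interval coloring are identified modulo
$\Delta(G)$, which turns it into a coloring of a simpler kind. We identify
colors by a reflection instead. The simpler problem can then be solved by
factor theorems, and Lemma \ref{unfold} shows that in a bipartite
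multigraph the identification can be undone.

Let $q=2r+1$ or $q=2r$, where $q\geq3$. Define a reflection $\rho$ of
$\Z_q$ by
$$
\rho(c)=-c\quad\textrm{for odd }q,\qquad
\rho(c)=1-c\quad\textrm{for even }q.
$$
For $j=1,\ldots,r$ the \emph{class} $j$ consists of the \emph{positive}
color $j$ and the \emph{negative} color $\rho(j)$. For odd $q$ there is
also the class $0$, which consists of the color $0$ and carries no sign.
The classes partition $\Z_q$. Two consecutive nonzero colors (for even
$q$, any two consecutive colors) either form a class, or have the same
sign and lie in classes whose numbers differ by $1$.

The \emph{type} of an arc is the multiset of the classes of its colors.
An arc $I$ is \emph{almost symmetric} if $I\setminus\rho(I)$ is empty, is
a single color, or consists of two consecutive colors. Every arc with at
most two colors is almost symmetric. So is every arc $I$ with at least
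$q-2$ colors, because $I\setminus\rho(I)\subseteq\rho(\Z_q\setminus I)$.

\begin{Lemma}\label{unfold}
Let $G$ be a bipartite multigraph, and let a class $f(e)$ be assigned to
every edge $e$. Suppose that for every vertex $x$ the multiset of classes
of the edges at $x$ is the type of an almost symmetric arc $I_x$ of
$\Z_q$. Then $G$ has a cyclic $q$-coloring.
\end{Lemma}

\begin{Proof}{lemma}
Edges of class $0$ receive the color $0$. For each remaining edge $e$ we
must choose a sign, which selects one of the two colors of the class
$f(e)$.

At a vertex $x$ we join some pairs of edges by links. Two edges of the
same class are joined by a link \emph{of the first kind}. The nonzero
classes that occur exactly once at $x$ are the classes of the colors in
$I_x\setminus\rho(I_x)$, so there are at most two of them. If there are
two, we join the two corresponding edges by a link \emph{of the second
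kind}. In this case the two colors of $I_x\setminus\rho(I_x)$ are
consecutive and lie in different classes. Hence they have the same sign,
and the numbers of their classes differ by $1$.

We look for signs that are opposite across every link of the first kind
and equal across every link of the second kind. With such signs the colors
at $x$ are distinct, and they consist of $I_x\cap\rho(I_x)$ together with
either $I_x\setminus\rho(I_x)$ or the image of this set under $\rho$. Thus
they form $I_x$ or $\rho(I_x)$, and both are arcs.

An edge takes part in at most one link at each of its two ends. Therefore
the links arrange the edges into disjoint open chains and closed chains.
Along an open chain the signs can be chosen one after another. A closed
chain $e_1,\ldots,e_m$ is a closed trail of $G$, since the two links of
each $e_i$ are at different ends of $e_i$. As $G$ is bipartite, $m$ is
even, and the chain has $m$ links. The number $f(e_i)$ is unchanged across
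a link of the first kind and changes by $1$ across a link of the second
kind. So the chain has an even number of links of the second kind, and
hence also an even number of links of the first kind. Consequently the
signs chosen one after another along it satisfy the last link as well.
\end{Proof}

The next lemma is a special case of a result of Hanson, Loten and Toft
\cite{HLT}, who used $2$-factors and cut edges to construct interval
colorings of $(2,b)$-biregular graphs. We include a proof, since we need
it with loops. It rests on Tutte's factor theorem \cite{Tutte} (see also
\cite{AkK}) in the following form. A pseudograph $H$ has a $2$-factor if
and only if
\begin{equation}\label{tutte}
2|S|-2|T|+\sum_{x\in T}d_{H-S}(x)\geq h(S,T)
\end{equation}
for all disjoint $S,T\subseteq V(H)$. Here $h(S,T)$ is the number of
components of $H-(S\cup T)$ that are joined to $T$ by an odd number of
edges.

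\begin{Lemma}\label{factor}
If $q\geq3$, then every $q$-regular pseudograph $H$ with at most one cut
edge has a $2$-factor.
\end{Lemma}

\begin{Proof}{lemma}
Fix $S$ and $T$. Let $m$ be the number of edges between them, and put
$D=\sum_{x\in T}d_{H-S}(x)$. For each component $C$ counted by $h(S,T)$,
let $s_C$ and $t_C$ be the numbers of edges from $C$ to $S$ and to $T$.
Then
$$
q|S|\geq m+\sum_C s_C,\qquad q|T|=m+D,\qquad D\geq\sum_C t_C .
$$
It follows that
$$
2|S|-2|T|+D\;\geq\;\frac2q\sum_C s_C+\Big(1-\frac2q\Big)D
\;\geq\;\sum_C\frac{2s_C+(q-2)t_C}{q}.
$$
Each $t_C$ is odd, so a term of the last sum is at least $1$ unless
$t_C=1$ and $s_C=0$. In that case the term equals $1-2/q$, and the only
edge leaving $C$ is a cut edge. This occurs for at most one $C$. Thus the
left side of (\ref{tutte}) is an integer not less than $h(S,T)-2/q$, and
(\ref{tutte}) holds.
\end{Proof}

For even $q$ the following theorem is the main bipartite result of
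\cite{ACP}, where it is derived from Petersen's theorem. For odd $q$ that
paper obtains a coloring with $q+1$ colors, and only when no vertex has
degree $q-2$.

\begin{Theorem}\label{main}
Let $q\geq3$, and let $G$ be a bipartite multigraph in which every degree
belongs to $\{0,1,2,q-2,q-1,q\}$. Then $G$ has a cyclic $q$-coloring.
\end{Theorem}

\begin{Proof}{theorem}
For even $q$ we apply \cite[Theorem 2.1]{ACP}, which states this for
multigraphs of maximum degree $q$ without isolated vertices. If necessary,
we first delete the isolated vertices and add a component $K_{q,q}$.

For odd $q=2r+1$ we use induction on $q$. If $q=3$, then K\H{o}nig's
theorem gives a proper $3$-coloring, and every subset of $\Z_3$ is an arc.
Let $q\geq5$.

Step 1. We reduce the problem to connected multigraphs with degrees in
$\{2,q-2,q\}$ and with at most one cut edge.

Attach a pendant edge to each vertex of degree $q-1$. This is harmless,
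because any $q-1$ colors form an arc. So we may assume that the degree
$q-1$ does not occur, and that $G$ is connected and has at least two edges.

Suppose that $e$ is a cut edge with both ends of degree at least $2$. As
in the proof of Theorem 1 of \cite{AK}, split $G$ into two multigraphs
$G_1$, $G_2$, each consisting of one component of $G-e$ and the edge $e$.
Both have fewer edges than $G$, and their degrees are again admissible.
Given cyclic $q$-colorings of $G_1$ and $G_2$, add a constant to all
colors of $G_2$ so that the two colorings agree on $e$. Their union is a
cyclic $q$-coloring of $G$. Hence we may assume that every cut edge of $G$
is pendant.

If $G$ has no pendant edge, the reduction is complete. Otherwise let $K$
be obtained from $G$ by deleting the vertices of degree $1$. It is
connected and has no cut edge. Take a disjoint copy $K'$ of $K$, and for
every pendant edge of $G$ at a vertex $x\in V(K)$ add an edge joining $x$
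to its copy $x'$. The resulting multigraph is connected and bipartite, and
its degrees lie in $\{2,q-2,q\}$. Only a new edge can be a cut edge, and
only if it is the sole new edge. A cyclic $q$-coloring of this multigraph
yields one of $G$: each pendant edge takes the color of the new edge that
replaced it. From now on $G$ denotes the reduced multigraph.

Step 2. We find a set $F$ of edges that has exactly two edges at every
vertex of degree $q$, and either two edges or none at every other vertex.

If all degrees are $2$, take $F=E(G)$. Otherwise suppress the vertices of
degree $2$, and add one loop at every vertex of degree $q-2$. We obtain a
$q$-regular pseudograph with at most one cut edge, and by Lemma
\ref{factor} it has a $2$-factor. Discard the added loops from this
factor, and restore the suppressed vertices. The edges of $G$ that remain
form the required set $F$. It is a union of vertex-disjoint even cycles.

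Step 3. We assign classes to the edges of $G$.

Put $p=q-2$. All degrees of $G-F$ lie in $\{0,2,p-2,p\}$, so by induction
$G-F$ has a cyclic $p$-coloring. If an edge $e\notin F$ has a color from
the class $j$ of $\Z_p$, where $0\leq j\leq r-1$, we set $f(e)=j+1$. Along
every cycle of $F$ we let $f$ take the values $0$ and $1$ alternately.

The type of the whole of $\Z_q$ is
$$
\Phi_q=\{0,1,1,2,2,\ldots,r,r\},
$$
and the types of its arcs with two colors form the family
$$
\Pi_q=\big\{\{0,1\},\{1,2\},\ldots,\{r-1,r\},\{r,r\}\big\}.
$$
The arcs with $q-2$ colors have the types $\Phi_q\setminus\pi$, where
$\pi\in\Pi_q$ and the difference is taken as multisets. The same notation
applies to $p$. Let $\pi^+$ be the multiset obtained from $\pi$ by adding
$1$ to each element. Then
$$
\Phi_q=\Phi_p^+\uplus\{0,1\},\qquad\textrm{and}\qquad
\pi^+\in\Pi_q\ \textrm{ for every }\pi\in\Pi_p .
$$
The multiset of values of $f$ at a vertex $x$ is therefore as follows,
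with $\pi$ denoting some member of $\Pi_p$:
$$
\begin{array}{c|c|c|c}
d(x)&\textrm{edges of $F$ at $x$}&\textrm{type in $G-F$}&
\textrm{values of $f$}\\ \hline
q&2&\Phi_p&\Phi_q\\
q-2&2&\Phi_p\setminus\pi&\Phi_q\setminus\pi^+\\
q-2&0&\Phi_p&\Phi_q\setminus\{0,1\}\\
2&2&\emptyset&\{0,1\}\\
2&0&\pi&\pi^+
\end{array}
$$
In each row the last entry is the type of an arc of $\Z_q$ with $q$, $q-2$
or $2$ colors. These arcs are almost symmetric, and Lemma \ref{unfold}
gives a cyclic $q$-coloring of $G$.
\end{Proof}

\begin{Corollary}\label{near}
Every bipartite multigraph $G$ with $\Delta(G)\geq3$ and
$\Delta(G)-\delta(G)\leq2$ has a cyclic $\Delta(G)$-coloring. In
particular, every $(a,a+2)$-biregular multigraph, $a\geq1$, has a cyclic
$(a+2)$-coloring.
\end{Corollary}

For $(3,5)$-biregular graphs the best earlier bound was six colors
\cite{CPT}. For odd $a\geq5$ we know of no earlier proof that
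$(a,a+2)$-biregular graphs belong to $\Nc$ at all.

When $q$ is large, neither $3$ nor $q-3$ can be added to the degrees
allowed in Theorem \ref{main}. In particular, the number $2$ in Corollary
\ref{near} is best possible. The examples are of the familiar kind in
which the leaves of a tree are joined to one new vertex; see \cite{PK}.

\begin{Proposition}\label{sharp}
For every $q\geq12$ there are bipartite multigraphs without a cyclic
$q$-coloring

a) with all degrees in $\{3,q\}$;

b) with all degrees in $\{q-3,q\}$.
\end{Proposition}

\begin{Proof}{proposition}
Take a rooted tree in which the root has three children and each of them
has two children. Join each of the six leaves to a new vertex $u$ by two
parallel edges. Then take two copies of this multigraph, and join the two
copies of $u$ by $q-12$ parallel edges. The result $G$ is bipartite and
has degrees $3$ and $q$.

Suppose that $G$ has a cyclic $q$-coloring, and consider one copy. After
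adding a constant, the colors at the root are $-1,0,1$. The colors at its
children are then among $-3,\ldots,3$, and the colors at the leaves are
among $-5,\ldots,5$. So twelve edges at $u$ have at most eleven colors,
which is impossible. This proves (a).

For (b), join each vertex $x$ of degree $3$ in $G$ to a new vertex $x^*$
by $q-3$ parallel edges. In a cyclic $q$-coloring the three old edges at
$x$ would carry the complement of the arc at $x^*$, which is an arc. We
would obtain a cyclic $q$-coloring of $G$.
\end{Proof}

We turn to multigraphs of small maximum degree. For $\Delta\in\{5,6\}$
the obstacle in \cite{ACP} is the vertices of degree $3$. They had been
handled in the $(3,6)$-biregular \cite{CT} and $(3,5)$-biregular
\cite{CPT} cases. We shall use Petersen's theorem that a $4$-regular
pseudograph is the union of two edge-disjoint $2$-factors (see
\cite{AkK}), together with the device of doubling and adding loops from
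\cite{ACP}.

\begin{Theorem}\label{six}
If $G$ is a bipartite multigraph and $1\leq\Delta(G)\leq q\leq6$, then $G$
has a cyclic $q$-coloring.
\end{Theorem}

\begin{Proof}{theorem}
For $q\leq3$ every proper $q$-coloring is cyclic. For $q=4$ and $q=5$
Theorem \ref{main} allows all degrees up to $q$. Let $q=6$. The classes
$1$, $2$, $3$ are now $\{0,1\}$, $\{5,2\}$, $\{4,3\}$. By attaching
pendant edges we may assume that no vertex has degree $5$.

Split every vertex $x$ into $\lceil d(x)/3\rceil$ vertices of degree at
most $3$, of which $\lfloor d(x)/3\rfloor$ have degree exactly $3$. By
K\H{o}nig's theorem the new multigraph has a proper $3$-coloring. One of
its color classes is a set $S\subseteq E(G)$ with
$$
\lfloor d(x)/3\rfloor\leq d_S(x)\leq\lceil d(x)/3\rceil
\qquad\textrm{for all }x\in V(G).
$$
Put $f(e)=2$ for $e\in S$.

All degrees of $W=G-S$ are at most $4$. Take two copies of $W$, join each
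vertex of odd degree to its copy, and add loops until every degree is $4$.
Decompose this pseudograph into two $2$-factors. In the first copy of $W$
put $f(e)=1$ on the edges of one factor and $f(e)=3$ on the edges of the
other.

If $d_W(x)=2$, then exactly one loop was added at $x$. The factor
containing this loop has no other edge at $x$, so both edges of $W$ at $x$
receive the same value. If $d_W(x)\geq3$, then neither value occurs more
than twice at $x$. This leaves the following possibilities at vertices of
degree at least $2$:
$$
\begin{array}{c|c|c|c}
d(x)&d_S(x)&\textrm{values of $f$}&\textrm{an arc of this type}\\ \hline
2&0&11\ \textrm{ or }\ 33&\{0,1\}\ \textrm{ or }\ \{3,4\}\\
2&1&12\ \textrm{ or }\ 23&\{1,2\}\ \textrm{ or }\ \{2,3\}\\
3&1&112\ \textrm{ or }\ 233&\{0,1,2\}\ \textrm{ or }\ \{2,3,4\}\\
4&1&1123\ \textrm{ or }\ 1233&\{0,1,2,3\}\ \textrm{ or }\ \{1,2,3,4\}\\
4&2&1122\ \textrm{ or }\ 2233&\{5,0,1,2\}\ \textrm{ or }\ \{2,3,4,5\}\\
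6&2&112233&\Z_6
\end{array}
$$
For both arcs $I$ with three colors we have $I\setminus\rho(I)=\{2\}$. The
other arcs have at most $2$ or at least $q-2$ colors. Hence all of them
are almost symmetric. Vertices of degree at most $1$ impose no condition,
and Lemma \ref{unfold} applies.
\end{Proof}

\begin{Corollary}\label{threshold}
The least maximum degree of a bipartite multigraph outside $\Nc$ is $7$,
$8$ or $9$.
\end{Corollary}

\begin{Proof}{corollary}
The lower bound is Theorem \ref{six}. The upper bound is given by a known
multigraph, the parachute of Petrosyan and Khachatrian \cite{PK}. It has
three vertices, each joined to a vertex $u$ by three edges and to a vertex
$w$ by one edge.

Suppose that it has a cyclic $q$-coloring, so that $q\geq9$. We may assume
that the colors at $w$ are $-1,0,1$. Let $v_i$ be the vertex joined to $w$
in color $i$. The colors at $v_i$ lie among $i-3,\ldots,i+3$, so the nine
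colors at $u$ are exactly $-4,\ldots,4$. The color $-4$ can come only from
$v_{-1}$, which therefore sends $-4,-3,-2$ to $u$. Likewise $v_1$ sends
$2,3,4$. Then $v_0$ sends $-1,0,1$ to $u$ and has the color $0$ twice.
\end{Proof}

For graphs that need not be bipartite, Nadolski \cite{Nad} proved that
every connected graph with $\Delta\leq3$ belongs to $\Nc$. The least
maximum degree of a connected simple graph outside $\Nc$ that we know from
the literature is $12$, in the work of Petrosyan and Mkhitaryan \cite{PM}.
Identification of colors modulo $3$, exactly as in \cite{AK}, lowers it to
$5$. Thus Theorem \ref{six} needs bipartiteness even if any number of
colors is allowed.

\begin{Theorem}\label{five}
For every $k\geq5$ there is a connected simple planar graph $G\notin\Nc$
with $\Delta(G)=k$.
\end{Theorem}

\begin{Proof}{theorem}
Let $B$ be the graph with the vertices $a,b,c,d,s$ and the edges
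$ac,ad,bc,bd,cd,as,bs$. We form $G$ by joining $s$ to a vertex $z$ of
another graph $A$. For $k\geq6$, let $A$ be the star with center $z$ and
$k-1$ edges. For $k=5$, let $A$ be the icosahedron with one edge
subdivided by $z$. This graph has $13$ vertices and $31$ edges, so five
matchings cannot cover it. In both cases $G$ is connected and planar,
$\Delta(G)=k$, and a proper coloring of $G$ needs at least six colors.
All five vertices of $B$ have degree $3$ in $G$.

Suppose that $\alpha$ is a cyclic $q$-coloring of $G$, so that $q\geq6$.

1) Let $q=6$. Reducing the colors modulo $3$ gives a proper $3$-coloring
of $B$. This is impossible, since $B$ has seven edges and its matchings
have at most two.

2) Let $q\geq7$. We may assume that $\alpha(cd)=0$. Represent the arc at
$c$ and the arc at $d$ by three consecutive integers containing $0$. This
defines integers $\beta(e)\equiv\alpha(e)\pmod q$ with $|\beta(e)|\leq2$
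for $e=ac,ad,bc,bd$.

The integer $\beta(ac)-\beta(ad)$ has absolute value at most $4$. Since
the colors at $a$ form an arc, it is congruent modulo $q$ to one of
$\pm1,\pm2$, and since $q\geq7$ it is equal to that number. Hence the arc
at $a$ is represented by three consecutive integers $\beta(ac)$,
$\beta(ad)$, $\beta(as)$. We define $\beta(bs)$ in the same way.

Modulo $3$, the numbers $\beta(ac)$ and $\beta(ad)$ are nonzero and
distinct. So $\beta(as)$ is divisible by $3$, and as $|\beta(as)|\leq4$ we
get $\beta(as)\in\{0,\pm3\}$. Similarly $\beta(bs)\in\{0,\pm3\}$.

If $\beta(as)=3$, then $\{\beta(ac),\beta(ad)\}=\{1,2\}$, say
$\beta(ac)=2$. The integers at $c$ are then $0,1,2$, so $\beta(bc)=1$ and
$\beta(bs)\neq-3$. In the same way $\beta(as)=-3$ excludes $\beta(bs)=3$.
Therefore
$$
\beta(as)-\beta(bs)\in\{0,\pm3\}.
$$
But the colors at $s$ form an arc of three colors, so this difference is
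congruent modulo $q$ to one of $\pm1,\pm2$. For $q\geq7$ this is a
contradiction.
\end{Proof}

Three values of the maximum degree remain undecided: $7$ and $8$ for
bipartite multigraphs, and $4$ for connected simple graphs.

\bigskip

\begin{center}
\textbf{Resume}
\end{center}

A proper coloring of edges with residues modulo $q$ is a cyclic interval
$q$-coloring if the colors at each vertex are cyclically consecutive. The
main results are these.

\textbf{Theorem 2.} Every bipartite multigraph $G$ with
$1\leq\Delta(G)\leq6$ has a cyclic interval $\Delta(G)$-coloring.

\textbf{Theorem 1.} For odd $q$ as well as for even $q$, a bipartite
multigraph with degrees in $\{1,2,q-2,q-1,q\}$ has a cyclic interval
$q$-coloring. Hence the conjecture of Casselgren and Toft holds for all
$(a,a+2)$-biregular multigraphs.

\textbf{Theorem 3.} For every $k\geq5$ some connected simple planar graph
of maximum degree $k$ has no cyclic interval coloring.

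\end{document}
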